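\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\bar{\mathbb{Q}}_\ell}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
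\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\begin{document}

\title{Hilbert modular Calabi--Yau threefolds with real multiplication of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct three nodal Calabi--Yau threefolds over $\QQ$ with real multiplication by fields of degree $3$, $63$ and $123$, and we prove that they are Hilbert modular. The first is a double octic and carries a form of weight $[4,2,2]$. For each of the other two, the whole third cohomology is induced from a single Hilbert newform of weight $[4,2,\dots,2]$. None of the forms has complex multiplication.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A rigid Calabi--Yau threefold over $\QQ$ corresponds to a classical modular form of weight $4$ (see \cite{GY}). A non-rigid one can still be governed by $\GL_2$ if its third cohomology breaks into pieces of rank two. Over $\QQ$ this happens at attractor points (see e.g.\ \cite{Du}). Over a larger field it happens in the presence of real multiplication, and then one expects a Hilbert modular form of weight $[4,2,\dots,2]$. Apart from threefolds with complex multiplication (CM), we know of two cases where such a form has been found. One is the Consani--Scholten quintic \cite{CoS}, \cite{DPS}, with field $\QQ(\sqrt5)$. The other is the double octic of Cynk, Sch\"utt and van Straten \cite[Thm.~4.1]{CSvS}, with field $\QQ(\sqrt2)$. The two rigid examples of \cite{CSvS} also involve only quadratic fields.

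Here we raise the degree of the field from $2$ to $123$. Let $D_n$ be the Chebyshev polynomial normalised by $D_n(u+u^{-1})=u^n+u^{-n}$, and put $F_n=\QQ(\cos\frac{2\pi}n)$. For odd $k,l,m\ge3$ consider the affine threefold
\begin{equation}
\label{eq:U}
U_{k,l,m}:\qquad y^2=D_k(x_1)+D_l(x_2)+D_m(x_3)+2 .
\end{equation}
By compactifying three of these over $\QQ$ we obtain
\begin{enumerate}
\item
from $U_{7,7,7}$, a double octic $Y$ whose holomorphic $3$-form lies in a Hodge structure of rank $6$ with real multiplication by the cubic field $F_7$; this piece corresponds to a non-CM Hilbert newform of weight $[4,2,2]$ (Theorem \ref{thm1});
\item
from $U_{3,7,43}$, a Calabi--Yau threefold $X_{43}$ with $b_3=126$ whose third cohomology is induced from one non-CM Hilbert newform of weight $[4,2,\dots,2]$ over the field $F_7F_{43}$ of degree $63$ (Theorem \ref{thm2});
\item
from $U_{3,7,83}$, a Calabi--Yau threefold $X_{83}$ with $b_3=246$ for which the same holds over the field $F_7F_{83}$ of degree $123$ (Theorem \ref{thm2}).
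\end{enumerate}
The degree $123$ is the largest that \eqref{eq:U} can give in geometric genus one (Proposition \ref{prop:max}). Whether the degree is bounded for all Calabi--Yau threefolds is left open; unbounded degree would force unbounded $b_3$.

Like the Consani--Scholten quintic, and unlike the examples of \cite{CSvS}, our threefolds have nodes. By a \emph{nodal Calabi--Yau threefold} we mean a projective threefold $X$ with only ordinary double points, $\omega_X\cong\OO_X$ and $H^1(\OO_X)=H^2(\OO_X)=0$. Its Betti numbers and Galois representations are those of the blow-up $\tilde X$ of the nodes. A small resolution of $X$ is a compact complex manifold with trivial canonical bundle and the same $H^3$, but we do not claim that it is projective.

The earlier proofs compute the Hilbert modular form and then compare traces by the Faltings--Serre--Livn\'e method. This is out of reach over a field of degree $123$. We use congruences instead. Modulo a prime above $p$, the Chebyshev cover of degree $p$ can be traded for a double cover. In one or two steps this leads to a representation of $\Gal(\bar\QQ/\QQ)$, where Serre's conjecture applies. Modularity is then carried back by a recent lifting theorem of Dieulefait \cite{Di}, at present a preprint, which needs no description of the reduction at $p$. The only numerical input consists of six character sums over fields with at most $29$ elements, which can be checked by hand. Section \ref{s:Galois} contains the modularity criterion and Section \ref{s:cheb} the cohomology of \eqref{eq:U}. The examples follow in Sections \ref{s:octic} and \ref{s:large}.

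Several ingredients have a history. Sums of Chebyshev polynomials were introduced by Chmutov to produce many nodes, and were used for Calabi--Yau threefolds by Hirzebruch \cite{Hi}. They give real multiplication on curves \cite{TTV} and on K3 surfaces \cite{vGS}, and the quintic of \cite{CoS} is built from a two-variable analogue. Passing between such motives by congruences is an idea of Darmon \cite{Da}, recently pursued for hypergeometric motives of rank two in \cite{HG}.

\section{Modularity by congruences}
\label{s:Galois}

Let $F$ be a totally real field with absolute Galois group $G_F$. We write $\Frob_v$ for a geometric Frobenius element, $q_v$ for the norm of $v$, and $\epsilon$ for the cyclotomic character. By a \emph{real system} over $F$ we mean a weakly compatible system $(\rho_\lambda)$ of two-dimensional representations of $G_F$, in the sense of \cite[\S5.1]{BLGGT}, whose coefficient field is totally real and whose Frobenius eigenvalues have absolute value $q_v^{3/2}$ for almost all $v$. We put $a_v=\tr\rho_\lambda(\Frob_v)$.

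The representation $\rho_f$ of a Hilbert newform $f$ with even weights and trivial character is normalised to have determinant $\epsilon^{-3}$. In parallel weight $2$ this is a Tate twist of the usual one. We call a two-dimensional representation in characteristic $p$ \emph{large} if its image contains a conjugate of $\SL_2(\FF_p)$.

We quote two results. The first is \cite[Thm.~1.2]{Di} together with its extension to potentially semistable representations in \S9 of that paper.

\begin{thm}[Dieulefait]
\label{thm:lift}
Let $p\ge7$, and let $\rho:G_F\to\GL_2(\bar\QQ_p)$ be continuous and unramified outside a finite set. Assume that
\begin{enumerate}
\item[1.] at each place above $p$, $\rho$ is potentially semistable with distinct Hodge--Tate weights at every embedding;
\item[2.] $\rho$ becomes modular over a finite totally real Galois extension of $F$;
\item[3.] $\bar\rho$ is modular, and $\bar\rho|_{G_{F(\zeta_p)}}$ is absolutely irreducible with non-dihedral projective image.
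\end{enumerate}
Then $\rho$ is modular.
\end{thm}

\begin{prop}[{Serre \cite[Prop.~19]{Se}}]
\label{prop:serre}
Let $p\ge5$. For $s\in\GL_2(\FF_p)$ put $\Delta(s)=\tr(s)^2-4\det(s)$ and $u(s)=\tr(s)^2/\det(s)$. A subgroup of $\GL_2(\FF_p)$ contains $\SL_2(\FF_p)$ if it contains elements $s,s'$ of non-zero trace such that $\Delta(s)$ is a non-zero square, $\Delta(s')$ is a non-square, $u(s)\notin\{0,1,2,4\}$ and $u(s)^2-3u(s)+1\ne0$.
\end{prop}

\begin{prop}
\label{prop:mod}
Let $(\rho_\lambda)$ be a real system over $F$. Suppose that $\bar\rho_\lambda$ is large for some $\lambda$ above a prime $p\ge7$.
\begin{enumerate}
\item[1.] We have $\det\rho_\lambda=\epsilon^{-3}$. If $F=\QQ$, then $\bar\rho_\lambda$ is modular.
\item[2.] Suppose that $\bar\rho_\lambda$ is modular. Let $F'/F$ be a totally real abelian extension and $e$ a character of $G_{F'}$ with $e^2=1$. Let $(\rho'_{\lambda'})$ be a real system over $F'$ which has a $p$-adic member whose traces are congruent to those of $e\otimes\rho_\lambda|_{G_{F'}}$. Then $(\rho'_{\lambda'})$ is attached to a non-CM Hilbert newform over $F'$ with trivial character.
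\end{enumerate}
\end{prop}

\begin{proof}
Since $\SL_2(\FF_p)$ is perfect, largeness is preserved by twisting and by restriction to abelian extensions.

1. The Frobenius polynomials are real, with roots of absolute value $q_v^{3/2}$. Hence $\varphi=\epsilon^3\det\rho_\lambda$ takes values in $\{\pm1\}$, and $a_v=0$ whenever $\varphi(\Frob_v)=-1$. It follows that $\rho_\lambda\cong\rho_\lambda\otimes\varphi$. If $\varphi\neq1$, then $\rho_\lambda$ is reducible on a subgroup of index two, which contradicts largeness. So $\varphi=1$ and $\rho_\lambda$ is totally odd. For $F=\QQ$, Serre's conjecture \cite{KW} now applies.

2. Let $\rho'$ be the member in question. By Brauer--Nesbitt, $\bar\rho'\cong e\otimes\bar\rho_\lambda|_{G_{F'}}$. This representation is large, and it is modular by cyclic base change \cite{La}. This gives hypothesis 3 of Theorem \ref{thm:lift}.

By part 1, $\det\rho'=\epsilon^{-3}$, and so the same holds for every member of the system. Thus the system is totally odd and essentially self-dual. It is regular, because the two Hodge--Tate weights at any embedding have odd sum. As de Rham representations are potentially semistable, hypothesis 1 holds. In rank two, the irreducibility of one member implies that of all \cite[Lemma 7.1.1]{ACC}. So \cite[Thm.~5.4.1]{BLGGT} gives hypothesis 2.

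Therefore $\rho'$ is modular, and with it the whole system. The newform is not CM since $\bar\rho'$ is large.
\end{proof}

\section{Chebyshev threefolds}
\label{s:cheb}

For odd $n$, the polynomial $D_n$ has $(n-1)/2$ non-degenerate critical points above each of the values $\pm2$, and no others. A singular point of $U_{k,l,m}$ is given by three critical points whose values are $2,-2,-2$ in some order. So the singularities of $U_{k,l,m}$ are $3N$ nodes, where
\[
N=\tfrac18(k-1)(l-1)(m-1).
\]
We shall see that the pure part of $H^3_c(U_{k,l,m})$ consists of $N$ pieces of rank two.

Fix a primitive $n$-th root of unity $\zeta$. The cover $u\mapsto z=u^n+u^{-n}$ has a dihedral group generated by $[\zeta]:u\mapsto\zeta u$ and $u\mapsto u^{-1}$. Its quotient by the second map is $D_n$. The operator $\tau=[\zeta]+[\zeta^{-1}]$ commutes with $u\mapsto u^{-1}$ and is defined over $F_n$. On the $z$-line over $F_n$ we therefore have
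\begin{equation}
\label{eq:dec}
(D_n)_*\Ql=\Ql\oplus\bigoplus_{\xi}\cD_\xi,\qquad \cD_\xi=\ker(\tau-\xi-\xi^{-1}),
\end{equation}
where $\xi$ runs over the non-trivial $n$-th roots of unity in $\Ql$ up to inversion. Each $\cD_\xi$ is a geometrically irreducible middle extension sheaf of rank two. Its local monodromy is a reflection at $z=\pm2$ and a rotation of odd order at $\infty$.

Let $\cL(h)$ denote the quadratic Kummer sheaf of a function $h$, extended by zero along $h=0$, and put $\cK=\cL(z^2-4)$. Over a finite field $\FF_q$ with quadratic character $\chi$, the trace function of $\cK$ is $t_\cK(z)=\chi(z^2-4)$.

\begin{lem}
\label{lem:trace}
Let $\FF_q$ contain the residue field of a place of $F_n$ prime to $2n\ell$, so that $q\equiv e\pmod n$ with $e=\pm1$. The trace function of $\cD_\xi$ on $\FF_q$ is
\[
t_\xi(z)=
\begin{cases}
1&\text{if } z=\pm2,\\
0&\text{if }\chi(z^2-4)=-e,\\
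\xi^j+\xi^{-j}&\text{if }\chi(z^2-4)=e,\ z=r+r^{-1},\ r^{(q-e)/n}=\zeta^j.
\end{cases}
\]
For $z\ne\pm2$ the determinant of Frobenius is $e\chi(z^2-4)$.
\end{lem}

\begin{proof}
The fibres of $D_n$ over $\pm2$ consist of rational points, and $\cD_\xi$ has rank one there. For other $z=r+r^{-1}$, identify the fibre with the $n$-gon $\{u:u^n=r\}$, on which $\tau$ is the adjacency operator. If $\chi(z^2-4)=e'$, then $r^q=r^{e'}$, and the $q$-th power map acts on the fibre by $u\mapsto u^{e'q}$. This is a reflection if $e'=-e$, and the rotation by $r^{e(q-e)/n}$ if $e'=e$.
\end{proof}

Let $\cA=(\cA_1,\cA_2,\cA_3)$ be a triple of sheaves, each equal to $\cK$ or to some $\cD_{\xi_i}\subset(D_{n_i})_*\Ql$. Let $n$ be the product of the $n_i$ that occur, and $F$ a totally real field containing the $F_{n_i}$. Define representations of $G_F$ by
\[
W(\cA)=H^3_c\bigl(\Af^3_{\bar\QQ},(\cA_1\boxtimes\cA_2\boxtimes\cA_3)\otimes\cL(z_1+z_2+z_3+2)\bigr),
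\qquad V(\cA)=\Gr^W_3W(\cA).
\]
At a place of $F$ with residue field $\FF_q$, write $t_i$ for the trace function of $\cA_i$. Let $e_i$ be the sign of Lemma \ref{lem:trace} if $\cA_i=\cD_{\xi_i}$, and let $e_i=1$ if $\cA_i=\cK$.

\begin{prop}
\label{prop:V}
The (semisimplified) representations $V(\cA)$ form a real system over $F$, with coefficient field generated by the $\xi_i+\xi_i^{-1}$. They are unramified at every place $v\nmid2n\ell$. If $v$ has residue field $\FF_q$, then
\begin{equation}
\label{eq:av}
a_v(\cA)=-S-3q\,\chi(-1)e_1e_2e_3,\qquad
S=\sum_{z\in\FF_q^3}t_1(z_1)t_2(z_2)t_3(z_3)\,\chi(z_1+z_2+z_3+2).
\end{equation}
\end{prop}

\begin{proof}
The planes $z_i=\pm2$ and $z_1+z_2+z_3=-2$, together with the plane at infinity, have the same intersection lattice in all characteristics other than $2$. So each stratum of this arrangement has a compactification with relative normal crossings over $\ZZ[\frac12]$. Over $\OO_F[1/2n\ell]$ our sheaf is lisse and tame on each stratum. Hence its compactly supported cohomology is lisse over this ring (cf.\ \cite[4.7.1]{Ka}), and we may compute over $\FF_q$.

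Fix a non-trivial additive character $\psi$ of $\FF_q$, with Artin--Schreier sheaf $\cL_\psi$, and put $\gamma=\sum_x\chi(x)\psi(x)$. Let $\cA_4=\cL(-z)$. For $i=1,\dots,4$ let $\cF_i$ be the restriction to $\Gm$ of the Fourier transform of $\cA_i$. Its stalk at $t$ is $H^1_c(\Af^1,\cA_i\otimes\cL_\psi(tz))$. Each $\cF_i$ is lisse and pure of weight $1$. The sheaf $\cF_4$ has rank one and trace function $-\chi(-1)\gamma\chi(t)$.

For $i\le3$ the sheaf $\cF_i$ has rank two, and stationary phase \cite{Lau} gives its local monodromy. At $0$ it is tame, with eigenvalues of odd order; for $\cA_i=\cK$ it is unipotent. By Lemma \ref{lem:trace}, the vanishing cycles of $\cA_i$ at $\pm2$ are given by the character $e_i\chi(\pm1)\chi(z\mp2)$. So at $\infty$ the sheaf $\cF_i$ is the sum of the two rank one sheaves with trace functions
\begin{equation}
\label{eq:infty}
-e_i\,\chi(\pm1)\,\gamma\,\chi(t)\,\psi(\pm2t).
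\end{equation}

Put $\cG=\cF_1\otimes\cF_2\otimes\cF_3\otimes\cF_4\otimes\cL_\psi(2t)$, which has rank $8$ and is pure of weight $4$. View $\Af^3$ as the hyperplane $z_1+\dots+z_4+2=0$ in $\Af^4$ and apply Fourier inversion. The point $t=0$ contributes nothing, since $H^*_c(\Af^1,\cA_4)=0$. So the cohomology of our sheaf on $\Af^3$ in degree $j+2$ is $H^j_c(\Gm,\cG)(1)$.

The eigenvalues of the local monodromy of $\cG$ at $0$ have even order. Hence $\cG$ has no invariants or coinvariants there, and only $H^1_c(\Gm,\cG)$ is non-zero. At $\infty$ the four factors $\chi(t)$ cancel. Thus $\cG$ is there a sum of unramified twists of $\cL_\psi(bt)$ for
\[
b=2\pm2\pm2\pm2=8,\,4,\,4,\,4,\,0,\,0,\,0,\,-4 .
\]
The Euler characteristic formula gives $\dim H^1_c(\Gm,\cG)=5$. By \eqref{eq:infty} and $\gamma^4=q^2$, Frobenius acts on the three-dimensional space $\cG^{I_\infty}$ by $q^2\chi(-1)e_1e_2e_3$. With $\iota:\Gm\to\PP^1$ the inclusion, we have an exact sequence
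\[
0\lra\cG^{I_\infty}\lra H^1_c(\Gm,\cG)\lra H^1(\PP^1,\iota_*\cG)\lra0,
\]
whose last term is pure of weight $5$ by \cite[Thm.~3.2.3]{De}. After the twist by $(1)$ this term is $V(\cA)$. So $V(\cA)$ has rank two and weight $3$, and the Lefschetz formula gives \eqref{eq:av}. The same formula holds over $\FF_{q^2}$. Therefore the Frobenius polynomials lie in the stated field and do not depend on $\ell$.

It remains to check the conditions above $\ell$. Start from the equation $y^2=z_1+z_2+z_3+2$. Substitute $z_i=D_{n_i}(x_i)$ if $\cA_i=\cD_{\xi_i}$, and multiply the right-hand side by $z_i^2-4$ if $\cA_i=\cK$. Call the resulting threefold $U_\cA$. Then $V(\cA)$ is a joint eigenspace of the operators $\tau_i$ on $\Gr^W_3H^3_c(U_\cA)$, and this group embeds in $H^3$ of a smooth projective model. By the comparison theorems of $p$-adic Hodge theory, $V(\cA)$ is de Rham, and crystalline for almost all $\ell$. Its Hodge--Tate weights are given by the Hodge filtration on the corresponding eigenspace in de Rham cohomology, so they too do not depend on $\ell$.
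\end{proof}

\begin{lem}
\label{lem:cong}
Suppose that $\cA_i=\cD_{\xi_i}$ and that $n_i$ is a power of a prime $p$. Let $\cA'$ be obtained from $\cA$ by replacing $\cA_i$ with $\cK$. Then, modulo every prime above $p$,
\[
a_v(\cA)\equiv e_i\,a_v(\cA')\qquad\text{for all }v\nmid 2n.
\]
\end{lem}

\begin{proof}
We have $\xi_i\equiv1$, so Lemma \ref{lem:trace} gives $t_i\equiv1+e_it_\cK$. The constant $1$ contributes nothing to $S$, because the sum of $\chi(z_1+z_2+z_3+2)$ over $z_i$ vanishes. Now apply \eqref{eq:av}.
\end{proof}

As a function of $v$, the sign $e_i$ is the quadratic character of $F(\zeta_{n_i})/F$. So Lemma \ref{lem:cong} supplies congruences of the kind required in Proposition \ref{prop:mod}.

We return to $U=U_{k,l,m}$ and take $F=F_kF_lF_m$. For a triple $\xi=(\xi_1,\xi_2,\xi_3)$ as in \eqref{eq:dec}, write $V_\xi=V(\cD_{\xi_1},\cD_{\xi_2},\cD_{\xi_3})$.

\begin{prop}
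\label{prop:H3}
Let $\tilde X$ be a smooth projective threefold over $\QQ$ which contains the smooth locus of $U$ as the complement of a divisor. Let $\tilde B_j$ be resolutions of the geometric components of this divisor.
\begin{enumerate}
\item[1.] There is an exact sequence
\[
0\lra\bigoplus_\xi V_\xi\lra H^3(\tilde X_{\bar\QQ},\Ql)\lra\bigoplus_jH^3(\tilde B_j,\Ql),
\]
where $\xi$ runs over the $N$ triples.
\item[2.] If $k,l,m$ are primes, then $\Gal(F/\QQ)$ permutes the $V_\xi$ freely. The sum over the orbit of $\xi$ is $\Ind_{G_F}^{G_\QQ}V_\xi$.
\item[3.] Suppose in addition that $h^{3,0}(\tilde X)=1$ and that all $V_\xi$ are modular. Then the newforms in one orbit have weight $4$ at one real place and weight $2$ at the others. The newforms in all other orbits have parallel weight $2$.
\end{enumerate}
\end{prop}

\begin{proof}
1. The part of $H^3_c(U)$ invariant under $y\mapsto-y$ is $H^3_c(\Af^3)=0$. Decompose the other part by \eqref{eq:dec} in each variable. A term with a constant factor in the variable $z_i$ vanishes, as one sees by integrating over $z_i$ first. Hence $\Gr^W_3H^3_c(U)=\bigoplus V_\xi$. Removing the nodes does not change $H^3_c$. Now take the weight $3$ part of the sequence of the pair $(\tilde X,B)$, where $B$ is the boundary divisor. The claim follows because $H^2(B)$ has weights at most $2$, while $\Gr^W_3H^3(B)$ injects into $\bigoplus H^3(\tilde B_j)$.

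2. An automorphism with $\zeta\mapsto\zeta^a$ takes $\tau$ to $[\zeta^a]+[\zeta^{-a}]$. So $G_\QQ$ permutes the eigenspaces by raising all $\xi_i$ to a common power, and each stabiliser is $G_F$.

3. The $\tau_i$ are endomorphisms of the rational Hodge structure $\Gr^W_3H^3_c(U(\CC),\QQ)$, and their eigenvalues are real. So each joint eigenspace has type $(3,0)+(0,3)$ or $(2,1)+(1,2)$, and exactly one has the first type. By the proof of part 2, the Hodge types of $V_\xi$ at the various embeddings of $F$ are those of the eigenspaces in the orbit of $\xi$. The two types correspond to the weights $4$ and $2$.
\end{proof}

\section{Double octic with real multiplication by a cubic field}
\label{s:octic}

The closure in $\PP^3$ of the surface $D_7(x_1)+D_7(x_2)+D_7(x_3)+2=0$ meets the plane at infinity transversally in the Fermat curve
\[
C:\ x_1^7+x_2^7+x_3^7=0 .
\]
The double cover of $\PP^3$ branched along the union of this septic and the plane compactifies $U_{7,7,7}$. It has transversal $A_1$-singularities along $C$, so blowing up $C$ is crepant. The result is a nodal Calabi--Yau threefold $Y$ over $\QQ$ with $81$ nodes.

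By Lemma \ref{lem:cong}, all $V_\xi$ are congruent modulo $7$ to a twist of $V(\cK,\cK,\cK)$. This system is defined over $\QQ$. It comes from the arrangement of eight planes
\[
y^2=(z_1^2-4)(z_2^2-4)(z_3^2-4)(z_1+z_2+z_3+2).
\]
For use in the next section we also treat $V(\cD_\omega,\cK,\cK)$, where $\omega$ is a primitive third root of unity. It is defined over $\QQ$ as well, and $t_\omega(z)=\#\{x:x^3-3x=z\}-1$.

\begin{prop}
\label{prop:7}
The reductions modulo $7$ of $V(\cK,\cK,\cK)$ and $V(\cD_\omega,\cK,\cK)$ are large and modular.
\end{prop}

\begin{proof}
We evaluate \eqref{eq:av} for $q=5$ and $q=17$. Since $q\equiv1\pmod4$, all functions involved are even, and we list their values at $z=0,1,\dots,\frac{q-1}2$. Write $*$ for additive convolution and put $g=t_\cK*t_\cK*\chi$. Then $S=\sum_zt_1(z)g(z+2)$.
\[
\begin{array}{c|l|l}
&q=5&q=17\\\hline
t_\cK&1,-1,0&1,-1,0,-1,-1,1,1,-1,1\\
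t_\omega&0,-1,1&0,2,1,-1,-1,0,0,-1,0\\
g&-6,5,-2&-30,16,34,-26,19,0,-26,-4,2
\end{array}
\]
This gives the following values, the last four columns being taken modulo $7$.
\[
\begin{array}{c|r|r|r||c|c|c|c}
\cA&q&S&a_q&\tr&\det&\Delta&u\\\hline
(\cK,\cK,\cK)&17&-21&-30&5&6&1&3\\
&5&-5&-10&4&6&6&\\\hline
(\cD_\omega,\cK,\cK)&5&-4&19&5&6&1&3\\
&17&-57&108&3&6&6&
\end{array}
\]
Here the determinant is $q^3$ because $a_q\ne0$, as in the proof of Proposition \ref{prop:mod}. Since $6$ is not a square modulo $7$, both reductions are large by Proposition \ref{prop:serre}. They are modular by Proposition \ref{prop:mod}.
\end{proof}

\begin{thm}
\label{thm1}
There are non-CM Hilbert newforms over $F_7$ with trivial character, $f$ of weight $[4,2,2]$ and $g_1,\dots,g_8$ of weight $[2,2,2]$, such that
\[
H^3(\tilde Y_{\bar\QQ},\Ql)\cong\Ind_{G_{F_7}}^{G_\QQ}\Bigl(\rho_f\oplus\bigoplus_{i=1}^8\rho_{g_i}\Bigr)\oplus H^1(C_{\bar\QQ},\Ql)(-1).
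\]
The summand induced from $\rho_f$ belongs to a rational Hodge substructure with Hodge numbers $(1,2,2,1)$ and real multiplication by $F_7$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:cong} in all three variables. By Propositions \ref{prop:7} and \ref{prop:mod}, each of the $27$ systems $V_\xi$ is attached to a non-CM newform over $F_7$.

The boundary of $\tilde Y$ consists of the exceptional quadrics, a plane, and a ruled surface $B$ over $C$. Only $B$ has third cohomology, namely $H^1(C)(-1)$. The normal bundle of $B$ has degree $-2$ on the fibres. So the composite of the Gysin map $H^1(B)(-1)\to H^3(\tilde Y)$ with the restriction to $H^3(B)$ is an isomorphism. Proposition \ref{prop:H3} now gives the decomposition and the weights.

The eigenspace of type $(3,0)+(0,3)$ is unique, so it is stable under permutations of $x_1,x_2,x_3$. Its orbit is therefore the part of $\bigoplus V_\xi$ on which $\tau_1=\tau_2=\tau_3$. This condition defines a rational Hodge structure of rank $6$, on which $\tau_1$ generates a copy of $F_7$.
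\end{proof}

\section{Calabi--Yau threefolds with real multiplication of degree $63$ and $123$}
\label{s:large}

Let $p=43$ or $83$. We homogenise the equation of $U_{3,7,p}$ with a variable $x_0$, using the following weights.
\[
\begin{array}{c|ccccc|c}
p&x_0&x_3&x_2&x_1&y&\text{degree}\\\hline
43&1&42&258&602&903&1806\\
83&1&1&12&28&42&84
\end{array}
\]
In both cases the degree is the sum of the weights and is divisible by each of them. So we obtain an anticanonical Cartier divisor $\bar X_p$ in a Gorenstein weighted projective space $P$. For $p=83$ the polynomial $D_{83}$ becomes $x_0x_3^{83}-83x_0^3x_3^{81}+\cdots$.

By \cite[\S2.2]{Ba} there is a projective crepant toric morphism $\pi:\hat P\to P$ which is an isomorphism over the smooth locus of $P$, and such that $\hat P$ is singular at most at torus-fixed points. It is defined over $\QQ$. Put $X_p=\pi^{-1}(\bar X_p)$.

\begin{prop}
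\label{prop:CY}
$X_p$ is a nodal Calabi--Yau threefold. It has $189$ nodes for $p=43$ and $369$ nodes for $p=83$. All components of $X_p\setminus U_{3,7,p}$ are rational surfaces.
\end{prop}

\begin{proof}
Let $Z=\{x_0=0\}$ if $p=43$, and $Z=\{x_0=x_3=0\}$ if $p=83$. Then $Z$ contains the singular locus of $P$. On a torus orbit $O\subset Z$, the equation of $\bar X_p$ restricts to a signed sum of those monomials among $y^2,x_1^3,x_2^7,x_3^{p}$ which do not vanish on $O$. The exponents are pairwise coprime, so the ratios of these monomials to one of them form a basis of the characters of $O$. Hence $\bar X_p\cap O$ is empty if $O$ is a point, and is otherwise the intersection of a torus with a hyperplane. In particular it is smooth and rational.

An orbit $O'$ of $\hat P$ above $O$ is a product of $O$ with a torus, and $X_p\cap O'$ is the product of $\bar X_p\cap O$ with the same torus. So above $Z$ the divisor $X_p$ avoids the fixed points and meets all orbits transversally, in rational varieties. In particular it is smooth there.

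For $p=83$ there remain the points with $x_0=0$ and $x_3\ne0$. In the chart $x_3=1$ the equation reads $y^2\equiv x_1^3+x_2^7+x_0\pmod{x_0^2}$, which is smooth along $x_0=0$. The boundary surface $y^2=x_1^3+x_2^7$ is a weighted cone over a rational curve, so it is rational.

Thus the only singularities of $X_p$ are the $3N$ nodes of $U_{3,7,p}$. As $\pi$ is crepant, $X_p$ is anticanonical and $\omega_{X_p}\cong\OO_{X_p}$. Finally, $H^i(\hat P,\OO)=0$ for $i>0$ and $H^i(\hat P,\omega_{\hat P})=0$ for $i<4$. So $X_p$ is connected and $H^1(\OO_{X_p})=H^2(\OO_{X_p})=0$.
\end{proof}

For modularity we pass through an intermediate system over $F_7$. Let $\xi$ be a primitive seventh root of unity.

\begin{prop}
\label{prop:mid}
The system $V(\cD_\omega,\cD_\xi,\cK)$ is modular over $F_7$. Its reduction modulo every prime above $43$ or $83$ is large.
\end{prop}

\begin{proof}
Modularity follows from Lemma \ref{lem:cong} at the prime $7$, together with Propositions \ref{prop:7} and \ref{prop:mod}.

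For the images we use the places above $13$ and $29$, both of which split in $F_7$. Now put $g=t_\omega*t_\cK*\chi$, so that $S=\sum_zt_\xi(z)g(z+2)$. In the table, $c$ is a conjugate of $\xi+\xi^{-1}$, that is, a root of $T^3+T^2-2T-1$, and $c'=c^2-2$, $c''=c'^2-2$. By Lemma \ref{lem:trace}, $c$ runs through all three roots as $v$ runs through the places above $q$.
\[
\begin{array}{c|l|l}
&q=13&q=29\\\hline
t_\cK&1,1,0,-1,1,-1,-1&1,-1,0,1,-1,-1,-1,1,-1,-1,1,1,1,1,-1\\
t_\omega&2,-1,1,0,-1,0,0&0,-1,1,0,-1,2,2,0,-1,-1,0,0,0,0,-1\\
g&10,-1,5,15,-23,8,-9&42,31,-37,-35,7,-40,2,9,-10,0,-5,35,23,-5,4\\
t_\xi&0,0,1,c'',0,c',c&2,0,1,c',0,0,0,c'',0,0,c'',c,c,c',0
\end{array}
\]
In both cases $\chi(-1)e_1e_2e_3=-1$, and \eqref{eq:av} gives
\begin{equation}
\label{eq:traces}
a_v=52+15c-6c'-7c''\quad(v\mid13),\qquad a_v=112+6c-30c'+27c''\quad(v\mid29).
\end{equation}

The primes $43$ and $83$ split in the coefficient field. So for $\lambda\mid p$ the reduction can be realised in $\GL_2(\FF_p)$. Choose the places $v$ so that $(c,c',c'')$ has the residues modulo $\lambda$ shown below. The determinant is again $q^3$.
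\[
\begin{array}{c|c|c||c|c|l|c}
p&(c,c',c'')&q&\tr&\det&\Delta&u\\\hline
43&(19,15,8)&13&19&4&1&15\\
&&29&35&8&32\ \text{(non-square)}&\\\hline
83&(10,15,57)&29&16&70&59\equiv15^2&25\\
&&13&45&39&43\ \text{(non-square)}&
\end{array}
\]
We have $u^2-3u+1\equiv9\pmod{43}$ and $u^2-3u+1\equiv53\pmod{83}$ respectively. So Proposition \ref{prop:serre} applies in both cases.
\end{proof}

\begin{remark}
The two traces in \eqref{eq:traces} have norms $13^2\cdot497$ and $29^2\cdot1021$. This is the divisibility expected of a form of weight $[4,2,2]$ (compare \cite[Rem.~4.2]{CSvS}), and it gives a check on the tables.
\end{remark}

\begin{thm}
\label{thm2}
Let $p=43$ or $83$, and let $F=F_7F_p$, of degree $63$ or $123$ respectively. The Hodge structure $H^3(\tilde X_p(\CC),\QQ)$ has rank $2[F:\QQ]$ and real multiplication by $F$. There is a non-CM Hilbert newform $f_p$ over $F$ of weight $[4,2,\dots,2]$, with trivial character and level supported on the primes dividing $42p$, such that
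\[
H^3(\tilde X_{p,\bar\QQ},\Ql)\cong\Ind_{G_F}^{G_\QQ}\rho_{f_p}.
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:CY}, all boundary components of $\tilde X_p$ are rational. So Proposition \ref{prop:H3} gives
\[
H^3(\tilde X_{p,\bar\QQ},\Ql)=\bigoplus_{\xi,\eta}V(\cD_\omega,\cD_\xi,\cD_\eta),
\]
where $\xi$ and $\eta$ run over the roots of unity of order $7$ and $p$, each up to inversion. There are $[F:\QQ]$ summands, and they form a single orbit under $\Gal(F/\QQ)$. The operators $\tau_2$ and $\tau_3$ generate a field $F_7\otimes F_p\cong F$ of endomorphisms of the Hodge structure.

By Lemma \ref{lem:cong}, $V(\cD_\omega,\cD_\xi,\cD_\eta)$ is congruent modulo a prime above $p$ to a quadratic twist of $V(\cD_\omega,\cD_\xi,\cK)|_{G_F}$. Over $F_7$ the reduction of the latter system is large and modular, by Proposition \ref{prop:mid}. Hence Proposition \ref{prop:mod}, applied to $F/F_7$, yields the newform $f_p$. Its weight is given by Proposition \ref{prop:H3}. The statement on the level follows from Proposition \ref{prop:V} and local-global compatibility.
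\end{proof}

\begin{remark}
Lemma \ref{lem:cong} allows prime powers. So the same arguments prove that all $V_\xi$ are Hilbert modular whenever $(k,l,m)$ is of the form $(7^a,7^b,7^c)$, $(3,7^a,7^b)$, $(3,7,43^a)$ or $(3,7,83^a)$. The fields then have unbounded degree. However, only finitely many of these threefolds can be Calabi--Yau, by the next result.
\end{remark}

\begin{prop}
\label{prop:max}
Let $3\le k\le l\le m$ be odd, and suppose that $U_{k,l,m}$ has geometric genus one. Then $[F_kF_lF_m:\QQ]\le N\le123$, and $N=123$ only for $(k,l,m)=(3,7,83)$.
\end{prop}

\begin{proof}
Let $d=\operatorname{lcm}(2,k,l,m)$. The closure of $U_{k,l,m}$ in $\PP(1,\frac dk,\frac dl,\frac dm,\frac d2)$ is quasi-smooth at infinity, so it has only rational singularities. By adjunction, the geometric genus is the number of triples of positive integers $(a,b,c)$ with $\frac ak+\frac bl+\frac cm<\frac12$. It equals one exactly when
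\[
\tfrac1k+\tfrac1l+\tfrac1m<\tfrac12\le\tfrac1k+\tfrac1l+\tfrac2m .
\]
The possible pairs $(k,l)$, with the largest admissible $m$ and the resulting $N$, are as follows.
\[
\begin{array}{c|cccccc|ccc|c}
k&3&3&3&3&3&3&5&5&5&7\\
l&7&9&11&13&15&17&5&7&9&7\\\hline
m&83&35&25&21&19&17&19&11&9&9\\
N&123&68&60&60&63&64&36&30&32&36
\end{array}
\]
The bound on the degree follows from $[F_n:\QQ]\le(n-1)/2$.
\end{proof}

\end{document}
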